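\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\OA}{{\mathcal{OA}}^{k+1}_{k-1}}
\newcommand{\MA}{{\mathcal{MA}}^{k+1}_{k-1}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\map}{\dashrightarrow}

\begin{document}

\title[Minimal secant degree and adjunction]{Varieties with minimal secant
degree and adjoint systems in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14N05; Secondary 14C20, 14E30, 14M20}

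\keywords{Higher secant varieties, tangential projections, canonical forms,
adjunction}

\maketitle

\section*{Introduction}

Let $X\subseteq\p^r$ be an irreducible, non--degenerate, complex projective
variety of dimension $n$, and let $S^k(X)$ be its $k$--secant variety. One calls
$X$ {\it $k$--identifiable} if the general point of $S^k(X)$ is a linear
combination of $k+1$ points of $X$ in exactly one way. If moreover
$S^k(X)=\p^r$, then $X$ provides what was classically called a {\it canonical
form}. Famous instances are Hilbert's expression of a ternary quintic by seven
fifth powers and Sylvester's expression of a quaternary cubic by five cubes.

Ciliberto and Russo \cite{CR} studied the varieties giving canonical forms, or
$\OA$--varieties, together with the identifiable varieties whose secant variety
has minimal degree, or $\MA$--varieties. They classified the smooth, linearly
normal surfaces of these types by relating them to the Castelnuovo--Enriques
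theorem on linear systems. Outside a few sporadic families, these surfaces are
fibred in lines or conics. They asked what happens in higher dimension, and
suggested that Mori's program, and Castelnuovo's problem on linear systems of
rational surfaces in $\p^3$, should be related to secant varieties.

In this paper we establish such a relation for every $n\geq 3$ and every $k$,
with no assumption on singularities, linear normality or contact loci. Let $H$
be the hyperplane class and $K$ the canonical class on a resolution of $X$. Our
main result, Theorem \ref{main}, says that {\it for an $\OA$ or $\MA$--variety
of dimension $n\geq 3$ the adjoint divisor $K+H$ is never pseudoeffective}. It
follows that the general hyperplane section of $X$ is rationally connected, and
that $X$ is birational to a Mori fibre space whose fibres have, in $\p^r$,
degree bounded in terms of $n$ alone. In particular the smooth $\OA$ and
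$\MA$--varieties of given dimension $n\geq 3$ and Picard number one form
finitely many families, all values of $k$ being taken together (see Corollary
\ref{finite}). The statement on $K+H$ is false for curves and surfaces, and the
analogous statement on $K+2H$ is false for every $n\geq 3$ and $k\geq 1$ (see \S
\ref{ex}).

Theorem \ref{main} comes from a complete answer to the uniqueness question for
varieties of dimension $n\geq 3$ with $K+H$ pseudoeffective. Chiantini and
Ciliberto \cite{CC1}, \cite{CC2} showed that a variety with $S^k(X)\neq\p^r$
which is not $k$--weakly defective is $k$--identifiable. The converse fails in
general. In Theorem \ref{criterion} we prove that it holds for these varieties,
and that both conditions are then equivalent to the birationality of the general
$k$--tangential projection. This proves, for all such varieties and all $k$, the
form of Bronowski's conjecture proposed by Massarenti and Mella (\cite{MM},
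Conjecture 1.4). We also show that, when uniqueness first fails, the variety of
decompositions has no uniruled component, unless the preceding secant variety is
a hypersurface (Theorem \ref{firstfail}). As long as uniqueness holds, the
Ciliberto--Russo bound for the degree of $S^k(X)$ can be more than doubled
(Theorem \ref{degree}).

The tool behind all this is Theorem \ref{crepant}. On a surface a tangential
projection lowers the sectional genus, and this is what drives the argument of
Castelnuovo and Enriques. In dimension at least three, on the contrary, a
birational tangential projection of a variety with $K+H$ pseudoeffective leaves
all the systems $|m(K+H)|$ unchanged. This holds for arbitrary singularities,
and therefore it can be iterated. The iteration is essential: the
pseudoeffectivity inherited at one step rules out a degenerate contact locus at
the next one.

Let us describe the closest earlier work. For smooth varieties and $k=1$,
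Ciliberto, Mella and Russo showed that a birational tangential projection to
$\p^n$ forces the hyperplane section to have negative Kodaira dimension
(\cite{CMR}, Proposition 4.6). The idea of excluding canonical forms by proving
that the tangent hyperplane sections have canonical singularities is due to
Mella \cite{Me2}. He applied it to Veronese varieties, controlling the
singularities by degeneration, and that case was completed by Galuppi and Mella
\cite{GM}. Casarotti and Mella extended the method to other smooth varieties
under additional hypotheses (\cite{CM}, Theorem 26). Ballico and Fontanari
\cite{BF} observed that a weakly defective variety which is not uniruled cannot
have a birational tangential projection. Finally, Massarenti and Mella proved
their conjecture when $S^{k+1}(X)$ has dimension $(k+2)n+k+1$ (\cite{MM},
Corollary 1.6). What is new here is that the behaviour of the contact loci is
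deduced rather than assumed, so that the results hold for singular varieties and
for every $k$.

After the preliminaries in \S \ref{notation}, we compare secant spaces with
tangential projections in \S \ref{degen}, and we prove the invariance of the
adjoint systems in \S \ref{adjoint}. The main results are in \S\S \ref{psef} and
\ref{structure}, and \S \ref{ex} contains examples. In \S \ref{threefolds} we
treat threefolds. Here Castelnuovo's problem does appear, since every $\OA$ or
$\MA$--threefold is the image of $\p^3$ by a linear system of rational surfaces.
If $k\geq 16$, or if the threefold is smooth and $k\geq 5$, it is covered by
lines or fibred in projections of the Veronese surface. Sylvester's example
shows that the latter bound is sharp.

We stress that we obtain a structure theorem, and not a classification like the
one in \cite{CR} for surfaces. Even for threefolds we do not decide which of the
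fibrations that we find are identifiable. Nor do we know whether, in large
dimension, $K+wH$ fails to be pseudoeffective for every $w<2$, which would be
the best possible statement for real coefficients.

\section{Notation and preliminary results}\label{notation}

\subsection{} We work over the complex numbers. Throughout, $X\subseteq
\p^r=\p(V)$ is a reduced, irreducible, non--degenerate, projective variety of
dimension $n$, possibly singular. We write $\hat X\subseteq V$ for the affine
cone over $X$, and $T_x\subseteq V$ for the tangent space to $\hat X$ at a
smooth point $x$. We use the same letter for $x$ and for its image in $X$. The
symbol $\equiv$ denotes linear equivalence.

The cone $\hat S^k(X)$ over the secant variety $S^k(X)$ is the closure of the
image of the map
$$\sigma:\hat X^{k+1}\to V,\qquad \sigma(x_0,\ldots,x_k)=x_0+\dots+x_k.$$
We set $h^{(k)}(X)=\codim(S^k(X))$. For a general $u\in\hat S^k(X)$ we denote by
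$\Dec(u)$ the {\it variety of decompositions} of $u$, i.e. the quotient of
$\sigma^{-1}(u)$ by the symmetric group. If $\dim(S^k(X))=(k+1)n+k$, then
$\Dec(u)$ is a finite set, whose cardinality is denoted by $\mu_k(X)$. If in
addition $\mu_k(X)=1$, we say that $X$ is {\it $k$--identifiable}.

If $h=h^{(k)}(X)>0$, then by \cite{CR}, Theorem 4.2, one has:
\begin{equation}\label{crbound}
\deg(S^k(X))\geq\binom{h+k+1}{k+1}.
\end{equation}
Let $k\geq 1$. A $k$--identifiable variety is an $\OA$--{\it variety} if $h=0$.
It is an $\MA$--{\it variety} if $h>0$ and equality holds in \eqref{crbound}.

\subsection{}\label{tang} Let $x_1,\ldots,x_k$ be general points of $X$. The
projection of $X$ from $T_{x_1}+\dots+T_{x_k}$ is the {\it general
$k$--tangential projection} $\tau_{X,k}:X\map X_k$, where $X_k$ denotes the
closure of the image and $X_0=X$. Terracini's lemma gives:
\begin{equation}\label{codim}
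\codim(X_k)=h^{(k)}(X).
\end{equation}
It also shows that $\tau_{X,k}$ is generically finite exactly when
$\dim(S^k(X))=(k+1)n+k$. In that case its degree is denoted by $d_{X,k}$. The
map $\tau_{X,k}$ is the composition
$$X=X_0\map X_1\map\cdots\map X_k$$
of $k$ general $1$--tangential projections, and it is birational if and only if
each of them is.

\subsection{}\label{weak} Suppose $S^k(X)\neq\p^r$. Then $X$ is {\it $k$--weakly
defective} if the general hyperplane tangent to $X$ at general points
$x_0,\ldots,x_k$ has a contact locus of positive dimension at these points. We
will use the following result of Chiantini and Ciliberto (see \cite{CC2}, or
\cite{CR}, Theorem 1.1 and Proposition 1.5).

\begin{Theorem}\label{cc}
If $S^k(X)\neq\p^r$ and $X$ is not $k$--weakly defective, then $X$ is
$k$--identifiable.
\end{Theorem}

For $k=0$ the situation is described by the biduality theorem. Suppose
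$X\neq\p^r$. If the dual variety $X^*$ is not a hypersurface, the contact loci
are linear spaces of positive dimension, so $X$ is covered by lines. If $X^*$ is
a hypersurface, a general $\xi\in X^*$ is tangent to the smooth locus of $X$ at
a single point $x$, where it cuts an ordinary double point. Moreover the tangent
space to $X^*$ at $\xi$ consists of the hyperplanes through $x$.

\subsection{} Let $\pi:Y\to X$ be a resolution of singularities, and let $H$ be
the pull--back of the hyperplane class. We say that $X$ has {\it pseudoeffective
adjoint} if $K_Y+H$ is pseudoeffective. Passing to a higher resolution adds an
effective exceptional divisor to the pull--back of $K_Y+H$. Hence this property,
as well as the spaces $H^0(Y,m(K_Y+H))$ for $m\geq 0$, does not depend on $Y$.

\begin{Lemma}\label{nolines}
If $X$ has pseudoeffective adjoint, then it is not covered by lines. In
particular $X\neq\p^r$ and $X^*$ is a hypersurface.
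\end{Lemma}

\begin{proof} Let $\ell\subset Y$ be the strict transform of a general line of a
covering family. It is a free rational curve, so $K_Y\cdot\ell\leq -2$, whereas
$H\cdot\ell=1$. But a pseudoeffective divisor has non--negative degree on the
curves of a covering family.
\end{proof}

\section{Degeneration of secant spaces}\label{degen}

In this section we let one summand of a decomposition tend to zero, and we find
the fibres of $\tau_{X,k}$ in the limit. When $S^k(X)=\p^r$ this is the
degeneration used in \cite{CMR}, \cite{CR} and \cite{Me2}. In general we carry
it out inside a contact locus, following an idea of \cite{CC2}.

Let $k\geq 1$ and assume that $\dim(S^{k-1}(X))=kn+k-1<r$. Take general points
$x_0,\ldots,x_k\in\hat X$ and set:
$$T=T_{x_1}\oplus\dots\oplus T_{x_k},\qquad W=T+T_{x_0},\qquad
u_\epsilon=x_1+\dots+x_k+\epsilon x_0.$$
Since $u_1$ is a general point of $\hat S^k(X)$, so is $u_\epsilon$ for all but
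finitely many $\epsilon$. Let $\Phi$ be the fibre through $x_0$ of the map
$\hat X\to V/T$. It is isomorphic to a general fibre of $\tau_{X,k}$. Both
$\Phi$ and the general fibre of $\sigma$ have dimension
$\delta:=(k+1)(n+1)-\dim(W)$.

\begin{Lemma}\label{family}
Let $z=x_0$ or, if $\delta=0$, let $z$ be any point of $\Phi$. There are an
irreducible variety $\G$, a smooth morphism $\epsilon:\G\to\A^1$ of relative
dimension $\delta$, and morphisms $y_0,\ldots,y_k:\G\to\hat X$ such that:
\begin{itemize}
\item[(i)] $y_1+\dots+y_k+\epsilon y_0=u_\epsilon$, and
$(\epsilon,y_0,\ldots,y_k)$ is injective where $\epsilon\neq 0$;
\item[(ii)] on the fibre $G=\epsilon^{-1}(0)$ one has $y_i=x_i$ for $i\geq 1$,
and $y_0$ identifies $G$ with an open neighbourhood of $z$ in $\Phi$.
\end{itemize}
\end{Lemma}

\begin{proof} In both cases $p=(z,x_1,\ldots,x_k)$ is a general point of
$\hat X^{k+1}$. Moreover $T+T_z=W$, because $T_z$ and $T_{x_0}$ map onto the
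same tangent space to $\hat X_k$. The general fibre of a Gauss map is linear
(see \cite{Zak}, Chapter I). Hence the closure of the set of smooth points of
$\hat S^k(X)$ with tangent space $W$ is a vector space $\Pi$. Let $\Gamma$ be
the set of smooth points $y\in\hat X$ such that $T_y\subseteq W$, with its
reduced structure.

Near $p$ the map $\sigma$ is a smooth morphism to the smooth locus of
$\hat S^k(X)$, and the image of its differential at $(y_0,\ldots,y_k)$ is
$\sum T_{y_i}$. Thus, near $p$, the smooth variety $\sigma^{-1}(\Pi)$ coincides
with $\Gamma^{k+1}$. It follows that $\Gamma$ is smooth at $z,x_1,\ldots,x_k$.
Let $\Gamma_0,\ldots,\Gamma_k$ be smooth irreducible neighbourhoods of these
points in $\Gamma$, and put $T'=\bigoplus_{i\geq 1}T_{x_i}\Gamma_i\subseteq T$.
Then:
\begin{equation}\label{pi}
\Pi=T'+T_z\Gamma_0,\qquad \sum_{i=0}^k\dim(\Gamma_i)-\dim(\Pi)=\delta.
\end{equation}

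Since $\Gamma$ is stable under scalar multiplication, \eqref{pi} shows that
$z,x_1,\ldots,x_k$ lie in $\Pi$. As the sum of the $\Gamma_i$ is contained in
$\Pi$, each $\Gamma_i$ is contained in $\Pi$. We claim that $x_0-z\in T'$. This
is clear if $z=x_0$. If $\delta=0$, then $T\cap T_z=0$, so that $\Pi\cap T=T'$
by \eqref{pi}. Both $z$ and $x_0$ lie in $\Pi$, and their difference lies in
$T$, whence the claim.

Let $\epsilon:\mathcal N\to\A^1$ be the deformation of
$\Gamma_1\times\dots\times\Gamma_k$ to the normal cone at $(x_1,\ldots,x_k)$. It
is a smooth morphism, with fibre $\Gamma_1\times\dots\times\Gamma_k$ for
$\epsilon\neq 0$ and fibre $T'$ for $\epsilon=0$. The function
$$v=\frac{1}{\epsilon}\sum_{i=1}^k(y_i-x_i)$$
extends to a morphism $\mathcal N\to\Pi$, which on the central fibre is the
inclusion of $T'$. By \eqref{pi} the morphism
$$(\epsilon,v+y_0):\mathcal N\times\Gamma_0\to\A^1\times\Pi$$
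is smooth, of relative dimension $\delta$, at the point $(x_0-z,z)$ of the
central fibre. Let $\G$ be a small neighbourhood of this point in the inverse
image of $\A^1\times\{x_0\}$. Then (i) holds. Finally $y_0$ embeds $G$ in
$\Phi$, and both are smooth of dimension $\delta$ at $z$. This gives (ii).
\end{proof}

\begin{Proposition}\label{compare}
In the above setting:
\begin{itemize}
\item[(i)] if $\delta=0$, then $d_{X,k}\leq\mu_k(X)$;
\item[(ii)] if $\delta>0$ and, for $u$ general, $\Dec(u)$ has a uniruled
component, then the components of the general fibre of $\tau_{X,k}$ are
uniruled.
\end{itemize}
\end{Proposition}

\begin{proof} If $\delta=0$, then $\Phi$ consists of $d_{X,k}$ points. For each
$z\in\Phi$ and each small $\epsilon\neq 0$, Lemma \ref{family} gives a
decomposition of $u_\epsilon$ with $k$ summands close to $x_1,\ldots,x_k$ and
one summand $\epsilon y_0$, where $y_0$ is close to $z$. Different points $z$
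give different decompositions. This proves (i).

For (ii) take $z=x_0$. By $w=(\epsilon y_0,y_1,\ldots,y_k)$, the variety $\G$ is
birational to a component $\G'$ of
$$\{(\epsilon,w)\in\A^1\times\hat X^{k+1}:\ \sigma(w)=u_\epsilon\}.$$
Let $\G''$ be the quotient of $\G'$ by its stabilizer in the symmetric group.
The general fibre of $\G''\to\A^1$ is birational to a union of components of
$\Dec(u_\epsilon)$. These are all uniruled, because the monodromy permutes
transitively the components of the general fibre of $\sigma$.

The valuation defined by the divisor $G$, which we may assume irreducible, has
centre $\epsilon=0$, $w=(0,x_1,\ldots,x_k)$ on $\G'$. No non--trivial
permutation fixes this point, so the decomposition group of the valuation is
trivial. Its restriction to the function field of $\G''$ therefore has the same
residue field. In other words, $G$ is birational to a component of the central
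fibre of a smooth model of $\G''$, projective over $\A^1$. Every component of a
degeneration of smooth uniruled varieties is uniruled (see \cite{Ko}, \S IV.1,
or \cite{CMR}, Corollary 4.5). Applying this after Stein factorization, we see
that $G$ is uniruled.
\end{proof}

\section{Tangential projections and adjoint systems}\label{adjoint}

In this section $\pi:Y\to X$ is a resolution which is an isomorphism over the
smooth locus of $X$. We first control a general tangent hyperplane section on
the whole of $Y$, including the exceptional locus. The proof is the
infinitesimal Bertini argument of \cite{CC1}.

\begin{Lemma}\label{node}
Suppose $X^*$ is a hypersurface. Let $\xi\in X^*$ be general and let $x$ be its
point of tangency. Then the divisor $D=\pi^*\xi$ has an ordinary double point at
$\pi^{-1}(x)$ and is smooth elsewhere.
\end{Lemma}

\begin{proof} For $\xi$ in the smooth locus $U$ of $X^*$, let $x(\xi)\in\p^r$ be
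the point common to all hyperplanes of the tangent space to $X^*$ at $\xi$. By
\S \ref{weak}, it suffices to show that, for $\xi$ general, $\pi$ maps the
singular locus of $\pi^*\xi$ to $x(\xi)$.

Consider the closed set of pairs $(\xi,y)\in U\times Y$ such that $\pi^*\xi$ is
singular at $y$. Let $\Sigma$ be an irreducible component of it which dominates
$U$. Locally, lift $\pi$ to a map $\hat\pi$ with values in $V$, and represent
$\xi$ by a linear form. On $\Sigma$ we have:
$$\xi(\hat\pi(y))=0,\qquad \xi\circ d\hat\pi_y=0.$$
Differentiate the first equation along a tangent vector $(\xi',y')$ to $\Sigma$.
By the second equation, the result is $\xi'(\hat\pi(y))=0$. At a general point
of $\Sigma$, generic smoothness shows that $\xi'$ is an arbitrary tangent vector
to $X^*$. So $\pi(y)=x(\xi)$ at a general point of $\Sigma$, hence at every
point of it.
\end{proof}

\begin{Theorem}\label{crepant}
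Suppose that $n\geq 3$, that $\codim(X)\geq 2$ and that $X^*$ is a hypersurface.
Then there is a birational morphism $g:Y'\to Y$, with $Y'$ smooth and
projective, such that $\tau_{X,1}$ induces a morphism $Y'\to X_1$ and:
$$K_{Y'}+M\equiv g^*(K_Y+H)+E.$$
Here $M$ is the pull--back of the hyperplane class of $X_1$, and $E$ is an
effective, $g$--exceptional divisor.
\end{Theorem}

\begin{proof} Let $x\in X$ be general and let $\mathcal L$ be the pull--back to
$Y$ of the system of hyperplanes containing $T_x$. It has dimension
$\codim(X)-1\geq 1$. Lemma \ref{node} applies to its general member $D$. Since
$\dim(D)\geq 2$, the divisor $D$ is normal. It is also connected, because $H$ is
nef and big. Thus $D$ is irreducible and $\mathcal L$ has no fixed component.

Let $b:Y_1\to Y$ be the blow--up of $\pi^{-1}(x)$, with exceptional divisor
$E_x$. The strict transform $D_1=b^*D-2E_x$ is smooth, and:
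\begin{equation}\label{blow}
K_{Y_1}+D_1\equiv b^*(K_Y+H)+(n-3)E_x.
\end{equation}

Let $c:Y'\to Y_1$ resolve the base locus of $\mathcal L$, and put $g=b\circ c$.
The fixed part of $g^*\mathcal L$ is $g$--exceptional, and the general member of
its movable part contains no exceptional divisor. Hence the strict transform
$D'$ of $D$ on $Y'$ satisfies $D'\equiv M$. A smooth divisor on a smooth variety
forms a canonical pair (see \cite{KM}, Corollary 2.31). This means that
$K_{Y'}+D'-c^*(K_{Y_1}+D_1)$ is effective and exceptional. Together with
\eqref{blow} and $n\geq 3$, this proves the assertion.
\end{proof}

\begin{Corollary}\label{inherit}
Let $X$ have dimension $n\geq 3$ and pseudoeffective adjoint. If $\tau_{X,k}$ is
birational, then $X_k$ has pseudoeffective adjoint. Moreover, for each
$m\geq 0$, the spaces $H^0(m(K+H))$ attached to $X$ and to $X_k$ are isomorphic.
\end{Corollary}

\begin{proof} Suppose the assertion holds for $X_j$, with $j<k$. By Lemma
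\ref{nolines} the dual of $X_j$ is a hypersurface. The map $X_j\map X_{j+1}$ is
birational, so $\codim(X_j)\geq n+1$. Theorem \ref{crepant} thus applies to
$X_j$, and the variety $Y'$ it provides is a resolution of $X_{j+1}$ with
adjoint divisor $K_{Y'}+M$. The assertion for $X_{j+1}$ follows.
\end{proof}

\begin{Remark}{\rm For $n=2$ the coefficient of $E_x$ in \eqref{blow} is $-1$,
so a tangential projection imposes a base point on the adjoint system. In
dimension $n$ it takes a point of multiplicity $n$ to produce the same effect.
This agrees with the remark, in the introduction of \cite{CR}, that the method
of Castelnuovo and Enriques needs osculating projections in higher
dimension.}\end{Remark}

\section{Varieties with pseudoeffective adjoint}\label{psef}

We can now characterize uniqueness of decompositions for these varieties.

\begin{Theorem}\label{criterion}
Let $X\subset\p^r$ have dimension $n\geq 3$ and pseudoeffective adjoint. For
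every $k\geq 1$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is $k$--identifiable;
\item[(ii)] $\tau_{X,k}:X\map X_k$ is birational;
\item[(iii)] $S^k(X)\neq\p^r$ and $X$ is not $k$--weakly defective.
\end{itemize}
\end{Theorem}

\begin{proof} Proposition \ref{compare} shows that (i) implies (ii), and Theorem
\ref{cc} that (iii) implies (i).

Assume (ii). By Corollary \ref{inherit} and Lemma \ref{nolines}, the variety
$X_k$ has positive codimension and its dual is a hypersurface. Then
$S^k(X)\neq\p^r$ by \eqref{codim}. A general hyperplane tangent to $X$ at
$x_0,\ldots,x_k$ is the pull--back of a general hyperplane tangent to $X_k$ at
the general point $\tau_{X,k}(x_0)$. The latter cuts an ordinary double point
there, and $\tau_{X,k}$ is an isomorphism near $x_0$. So $x_0$ is an isolated
point of the contact locus, which proves (iii).
\end{proof}

The next result concerns the first value of $k$ for which uniqueness fails.

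\begin{Theorem}\label{firstfail}
Let $X\subset\p^r$ have dimension $n\geq 3$ and pseudoeffective adjoint. Suppose
that $X$ is $(k-1)$--identifiable and that $h^{(k-1)}(X)\geq 2$. Then, for
general $u\in\hat S^k(X)$, no component of $\Dec(u)$ is uniruled.
\end{Theorem}

\begin{proof} By Theorem \ref{criterion} and Corollary \ref{inherit}, the
variety $X_{k-1}$ is birational to $X$ and has pseudoeffective adjoint. Its
codimension is at least $2$. Theorem \ref{crepant} gives a smooth model $Y'$ of
$X$, on which $\tau_{X,k}$ is a morphism, such that $K_{Y'}+M$ is
pseudoeffective.

If $\Dec(u)$ had a uniruled component, then by Proposition \ref{compare} the
variety $Y'$ would be covered by rational curves $C$ with $M\cdot C=0$. For the
general such curve $(K_{Y'}+M)\cdot C\leq -2$, a contradiction.
\end{proof}

The induction which proves \eqref{crbound} in \cite{CR} can now be run without
leaving the class of varieties with pseudoeffective adjoint. To compare the two
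bounds, note that the right hand side of \eqref{crbound} equals
$\binom{h+k}{k+1}+\binom{h+k}{k}$.

\begin{Theorem}\label{degree}
Let $X\subset\p^r$ be $k$--identifiable, of dimension $n\geq 3$ and with
pseudoeffective adjoint. Then $h:=h^{(k)}(X)\geq 1$ and:
$$\deg(S^k(X))\geq (n-1)\binom{h+k}{k+1}+2\binom{h+k}{k}.$$
\end{Theorem}

\begin{proof} We have $h\geq 1$ by Lemma \ref{nolines} and Theorem
\ref{criterion}. Call $\beta(k,h)$ the right hand side. Then $\beta(k,0)=2$ and
$\beta(k,h)=\beta(k,h-1)+\beta(k-1,h)$. We argue by induction on $k+h$.

Let $k=0$. Let $d$ and $p$ be the degree and the geometric genus of a general
curve section of $X$, which spans a $\p^{h+1}$. By adjunction:
$$2p-2=(K_Y+(n-1)H)\cdot H^{n-1}\geq (n-2)d.$$
Write $d-1=mh+e$, with $1\leq e\leq h$. Castelnuovo's bound
$p\leq\binom{m}{2}h+me$ gives:
$$2p-2\leq (m-1)d+(m+1)(e-1)<md.$$
So $m\geq n-1$, and $d\geq (n-1)h+2=\beta(0,h)$.

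Let $k\geq 1$ and let $X^1$ be the projection of $X$ from a general point of
$X$. By \cite{CR}, Lemma 4.1 and Theorem 3.1, the projection
$S^k(X)\map S^k(X^1)$ is generically finite of degree $\mu_k(X^1)$, and:
\begin{equation}\label{rec}
\deg(S^k(X))\geq\mu_k(X^1)\deg(S^k(X^1))+\deg(S^{k-1}(X_1)).
\end{equation}
By Corollary \ref{inherit} and Theorem \ref{criterion}, the variety $X_1$ has
pseudoeffective adjoint and is $(k-1)$--identifiable. Hence the last term of
\eqref{rec} is at least $\beta(k-1,h)$.

The variety $X^1$ is birational to $X$. The blow--up of $Y$ at the centre of
projection is a resolution of it, with adjoint divisor $b^*(K_Y+H)+(n-2)E_x$. So
$X^1$ has pseudoeffective adjoint, and $h^{(k)}(X^1)=h-1$. If $h=1$, Theorem
\ref{criterion} gives $\mu_k(X^1)\geq 2=\beta(k,0)$. If $h\geq 2$, the
projection of $X_k$ from a general point of it is birational. Therefore
$\tau_{X^1,k}$ is birational, $X^1$ is $k$--identifiable, and induction applies.
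In both cases the first term on the right of \eqref{rec} is at least
$\beta(k,h-1)$.
\end{proof}

\section{The structure of $\OA$ and $\MA$--varieties}\label{structure}

Recall that, if $X$ is an $\OA$ or an $\MA$--variety, then $\tau_{X,k}$ maps $X$
birationally to a variety of minimal degree, possibly $\p^n$ (\cite{CR},
Corollary 4.5). This is the only property we need. We will also use the
following results from birational geometry.

\begin{itemize}
\item[(a)] If $(Y,\Delta)$ is a klt pair, with $Y$ smooth and projective, and
$K_Y+\Delta$ is not pseudoeffective, then a suitable $(K_Y+\Delta)$--minimal
model program ends with a Mori fibre space (\cite{BCHM}, Corollary 1.3.3).

\item[(b)] Fano varieties of dimension at most $n$ with terminal singularities
form a bounded family \cite{Bi}. We denote by $C_n$ an upper bound for their
anticanonical degrees.

\item[(c)] A klt log Fano variety is rationally connected \cite{Zh}. So is the
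total space of a fibration with rationally connected base and general fibre
\cite{GHS}.

\item[(d)] A divisor on a smooth projective $n$--fold $Y$ which is not
pseudoeffective is negative on some covering family of curves \cite{BDPP}. If
$H$ is nef and $C$ is a curve with $K_Y\cdot C<0$, then through each point of
$C$ there is a rational curve $R$ with $H\cdot R\leq 2n\,(H\cdot C)/(-K_Y\cdot
C)$ (Miyaoka--Mori, see \cite{Ko}, Theorem II.5.8).
\end{itemize}

\begin{Theorem}\label{main}
Let $X\subset\p^r$ be an $\OA$ or an $\MA$--variety of dimension $n\geq 3$. More
generally, let $X$ be any variety of dimension $n\geq 3$ such that $\tau_{X,k}$
is birational and $X_k$ has minimal degree. Then:
\begin{itemize}
\item[(i)] $K_Y+H$ is not pseudoeffective;
\item[(ii)] $X$ is covered by rational curves of degree less than $2n$;
\item[(iii)] there is a dominant rational map $X\map B$ whose general fibre is a
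rationally connected subvariety of $\p^r$, of positive dimension and of degree
less than $C_n$; if $k(n+1)\geq C_n$, then $\dim(B)>0$;
\item[(iv)] the general hyperplane section of $X$ is rationally connected.
\end{itemize}
\end{Theorem}

\begin{proof} A variety of minimal degree and of dimension at least $3$ is a
linear space, a quadric, a rational normal scroll or a cone over the Veronese
surface. It is therefore rational and covered by lines. Thus $X$ is rational,
and (i) follows from Corollary \ref{inherit} and Lemma \ref{nolines}. Part (ii)
follows from (i) and (d).

Let $\Delta$ be one half of a general member of $|2H|$, and let $D$ be the
pull--back to $Y$ of a general hyperplane. Both are supported on smooth
irreducible divisors. The pair $(Y,\Delta)$ is terminal and $(Y,D)$ is
canonical. By (i) and (a), a $(K_Y+\Delta)$--minimal model program $Y\map Y^+$
ends with a Mori fibre space $f:Y^+\to B$. The divisors $\Delta$ and $D$ are
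big, so they are not contracted. They are ${\mathbb Q}$--linearly equivalent, so
each step is also $(K_Y+D)$--negative.

Discrepancies do not decrease along the program, and they strictly increase for
the contracted divisors (see \cite{KM}, Lemma 3.38). Hence $Y^+$ is
${\mathbb Q}$--factorial and terminal, and $(Y^+,D^+)$ is canonical, where $D^+$
is the transform of $D$.

Let $F$ be a general fibre of $f$ and let $D_F$ be the restriction of $D^+$ to
$F$. The morphism $f$ has relative Picard number one, $D^+$ is big, and
$-(K_{Y^+}+D^+)$ is $f$--ample. So $F$ is a terminal Fano variety, and
numerically:
\begin{equation}\label{lambda}
D_F=-\lambda K_F,\qquad 0<\lambda<1.
\end{equation}
The map $F\map\p^r$ is birational to its image and is given by a subsystem of
$|D_F|$. The degree of the image is thus at most the volume of $D_F$, which is
less than $C_n$ by \eqref{lambda} and (b). Moreover $F$ is rationally connected
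by (c). If $B$ is a point, then:
\begin{equation}\label{length}
k(n+1)+1\leq r-n+1\leq\deg(X)<(-K_{Y^+})^n\leq C_n.
\end{equation}
This proves (iii).

Finally, the pair $(F,D_F)$ is canonical, hence plt. If $\dim(F)=1$, then $D_F$
is a single point by \eqref{lambda}. If $\dim(F)\geq 2$, then $D_F$ is ample,
hence connected. By adjunction it is then a normal, klt log Fano variety. In
both cases the general fibre of $D^+\to B$ is rationally connected. So is $B$,
because $X$ is rational. By (c) the variety $D^+$ is rationally connected, and
it is birational to a general hyperplane section of $X$.
\end{proof}

\begin{Corollary}\label{finite}
Fix $n\geq 3$. The smooth $n$--dimensional varieties of Picard number one which
are $\OA$ or $\MA$--varieties for some $k$ are Fano varieties, and they form
finitely many families. In particular only finitely many values of $k$ occur.
\end{Corollary}

\begin{proof} By Theorem \ref{main} the divisor $-(K_X+H)$ is ample. So $X$ is a
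Fano variety and $\deg(X)<(-K_X)^n\leq C_n$. As in \eqref{length}, this bounds
$r$ and $k$. Varieties of bounded degree in a given projective space form
finitely many families.
\end{proof}

\section{Examples}\label{ex}

The following examples show the role of the hypotheses in our results.

\begin{example}{\rm {\it Curves and surfaces}. The rational normal curve of
degree $2k+1$ is an $\OA$--variety, and the $5$--Veronese embedding of $\p^2$ is
an $\mathcal{OA}^7_5$--surface (see \cite{CR}, \S 5). In both cases $K+H$ is
ample. So the assumption $n\geq 3$ is needed in Theorems \ref{criterion} and
\ref{main}.}\end{example}

\begin{example}{\rm {\it Veronese threefolds}. By Sylvester's pentahedral
theorem, the $3$--Veronese embedding of $\p^3$ is an
$\mathcal{OA}^5_3$--threefold. Here $K+H$ is the class of $\O(-1)$, and the
hyperplane sections are cubic surfaces.

For the $4$--Veronese embedding $K+H$ is trivial, so Theorem \ref{criterion}
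applies. The quartics singular at eight general points are singular along the
elliptic quartic curve through them (see \cite{Me2}, \S 4). We recover the known
fact that this threefold is not $7$--identifiable.}\end{example}

\begin{example}{\rm {\it Rational normal scrolls}. For every $n\geq 3$ and
$k\geq 1$ there are smooth rational normal scrolls of dimension $n$ which are
$\MA$--varieties with $h^{(k)}\geq 2$ (see \cite{CR}, Example 5.1). For such a
scroll $X_k$ is again a rational normal scroll, of dimension $n\geq 3$, so its
dual is not a hypersurface. Thus $X$ is both $k$--identifiable and $k$--weakly
defective. Theorem \ref{criterion} therefore fails without the hypothesis on the
adjoint.}\end{example}

\begin{example}{\rm {\it Verra's construction}. We adapt \cite{CR}, Example
5.18, to show that for every $n\geq 3$ and $k\geq 1$ there is an $\OA$--variety
with $K+2H$ pseudoeffective.

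Let $Z\subset\p(V_1)$ be a smooth rational normal scroll of dimension $n-1$
which is an $\OA$--variety, and let $L$ be its hyperplane class. Choose a very
ample divisor $A$, with $h^0(A)\geq k+1$, such that $K_Z+L+A$ is ample. Let
$\phi:Z\map\p(V_0)=\p^k$ be given by $k+1$ general sections of $A$. Let
$X\subset\p(V_1\oplus V_0)$ be the closure of the union of the lines joining $z$
and $\phi(z)$.

Take a general vector $u_1+u_0\in V_1\oplus V_0$. The vector $u_1$ has a unique
decomposition $z_0+\dots+z_k$ with respect to $Z$. The points
$\phi(z_0),\ldots,\phi(z_k)$ are independent, so $u_0$ is a combination of them
in a unique way. Hence $X$ is an $\OA$--variety.

Let $b:Z'\to Z$ be the blow--up of the base locus of $\phi$, which is either
empty or smooth of codimension $k+1$, and let $E$ be the exceptional divisor. A
resolution of $X$ is the $\p^1$--bundle $Y$ over $Z'$ of one--dimensional
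quotients of $\O(b^*L)\oplus\O(b^*A-E)$. The divisor $K_Y+2H$ is the pull--back
of
$$K_{Z'}+b^*L+b^*A-E\equiv b^*(K_Z+L+A)+(k-1)E,$$
and so it is pseudoeffective. In particular the general linear section of $X$ of
codimension two is not uniruled. Thus part (iv) of Theorem \ref{main} does not
extend to sections of higher codimension.}\end{example}

\section{Threefolds and linear systems of rational surfaces}\label{threefolds}

For $n=3$ the Mori fibre space in Theorem \ref{main} can be made explicit. The
analysis is in the spirit of Mella's work \cite{Me1} on threefolds carrying a
linear system of uniruled surfaces.

\begin{Theorem}\label{three}
Let $X\subset\p^r$ be an $\OA$ or an $\MA$--threefold, with arbitrary
singularities. Then $X$ is the birational image of $\p^3$ by a linear system of
rational surfaces, and one of the following occurs:
\begin{itemize}
\item[(i)] $X$ is covered by lines;
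\item[(ii)] there is a rational map $X\map\p^1$ whose general fibre is a
Veronese surface, or a birational projection of it;
\item[(iii)] $\deg(X)\leq 63$ and $k\leq 15$.
\end{itemize}
If $X$ is smooth, case (iii) can be replaced by:
\begin{itemize}
\item[(iii$'$)] $X$ is a birational projection either of the $3$--Veronese
embedding of $\p^3$, and $k\leq 4$, or of the $2$--Veronese embedding of a
smooth quadric threefold, and $k\leq 2$.
\end{itemize}
\end{Theorem}

\begin{proof} The threefold $X$ is rational, and a rationally connected surface
is rational. So the first assertion follows from Theorem \ref{main}. We keep the
notation of its proof.

If $\dim(B)=2$, then $D_F$ has degree one, and we are in case (i).

If $\dim(B)=1$, then $B\simeq\p^1$. Terminal threefold singularities are
isolated, so $F$ is a smooth del Pezzo surface and $D_F$ is an ample Cartier
divisor. By \eqref{lambda} the class $-K_F$ is not primitive. Hence $(F,D_F)$ is
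$(\p^2,\O(1))$, $(\p^1\times\p^1,\O(1,1))$ or $(\p^2,\O(2))$. The first two
pairs lead to case (i) and the third to case (ii).

If $B$ is a point, then $Y^+$ is a ${\mathbb Q}$--factorial, terminal Fano
threefold of Picard number one. Such a threefold has anticanonical degree at
most $64$: see \cite{Pr} for the non--Gorenstein case, and \cite{Na} for the
reduction of the Gorenstein case to the smooth one. Then \eqref{length} gives
$4k+1\leq\deg(X)\leq 63$, which is case (iii).

Suppose now that $X$ is smooth. By classical adjunction theory (see \cite{BS},
\S\S 7.2 and 7.3), a smooth threefold with $H$ very ample and $K_X+H$ not
pseudoeffective is of one of three kinds. It is covered by lines, or it is
$(\p^2\times\p^0)$--fibred birationally as the pair $(\p^3,\O(2))$, whose planes
are Veronese surfaces, or it is obtained by blowing up finitely many points on a
pair $(X',H')$ and subtracting the exceptional divisors from $H'$. In the last
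case $(X',H')$ is a fibration over a curve with general fibre $(\p^2,\O(2))$, or
$(\p^3,\O(3))$, or $(Q,\O(2))$, where $Q\subset\p^4$ is a smooth quadric.

A pencil of planes puts the pair $(\p^3,\O(2))$ in case (ii). The fibration over
a curve also gives case (ii), since $X$ is rational. The last two pairs have
$h^0(H')=20$ and $14$ respectively. As $4(k+1)\leq r+1\leq h^0(H')$, we obtain
(iii$'$).
\end{proof}

In particular a smooth threefold giving a canonical form with six or more
summands is covered by lines or fibred in projections of the Veronese surface.
Sylvester's threefold has neither property, since the degree of every curve on
it is a multiple of $3$. So the number six cannot be lowered.

\end{document}
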